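\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FG}{\mathbf{F}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sharp bounds and stability for product-free sets of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study product-free sets of words, weighted so that the words of each length have total weight one. For every $n$ and every finite alphabet, we find the exact maximum weight of a product-free subset of the free semigroup consisting of words of length at most $n$. We then describe the product-free sets of density greater than $2/5$, a threshold that cannot be lowered. In the free group, such a set lies in a coset of a subgroup of index two up to an error that we determine optimally; this confirms a conjecture of Illingworth, Michel and Scott. In the free semigroup, the analogous stability statement is false, and we prove a substitute for it.
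\end{abstract}

\maketitle

\section{Introduction}
A set $S$ in a semigroup is \emph{product-free} if $xy\notin S$ for all $x,y\in S$; in the abelian setting, one says \emph{sum-free}. The largest such sets have been investigated in many structures; see Green and Ruzsa~\cite{GR} for finite abelian groups and Gowers~\cite{Gowers} for non-abelian ones.

Two facts about the positive integers serve as models for this paper. The first is the exercise that a sum-free subset of $\{1,\dots,n\}$ has at most $\lceil n/2\rceil$ elements. The second is a theorem of {\L}uczak~\cite{Luczak}: a sum-free set of density greater than $2/5$ contains only odd numbers.

Leader, Letzter, Narayanan and Walters~\cite{LLNW} proved that a product-free subset of a free semigroup has upper Banach density at most $1/2$, and conjectured a description of the sets attaining this bound. Ortega, Ru\'e and Serra~\cite{ORS} obtained the bound $1/2$ for the upper asymptotic density in the free group. Illingworth, Michel and Scott~\cite{IMS} proved the conjectured description in the free semigroup, and extended the density bounds in both settings to products of more than two words. They left open the description of the extremal sets in the free group, and raised the question of stability.

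These results do not address words of bounded length, or the structure of sets whose density is less than $1/2$. Here, we shall find what the two facts above become for words.

\section{Our results}
Let $\A$ be a nonempty finite alphabet, and write $\F$ and $\FG$ for the free semigroup and the free group over $\A$. Words in $\FG$ are always reduced. The words of length $n$ form the $n$th \emph{layer}, and $d_S(n)$ denotes the proportion of this layer that lies in a set $S$. The \emph{upper Banach density} of $S$ is
\[ d^*(S)=\limsup_{|I|\to\infty}\frac1{|I|}\sum_{n\in I}d_S(n),\]
where $I$ ranges over intervals of positive integers. For a nonempty $\Gamma\subset\A$, the \emph{odd-occurrence set} $\Odd_\Gamma$ consists of the words with an odd number of letters from $\Gamma$ (from $\Gamma\cup\Gamma^{-1}$ in the group). These sets are product-free and have density $1/2$. They are exactly the sets $\psi^{-1}(1)$ for nontrivial homomorphisms $\psi$ to $\Z/2\Z$.

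Our first result is an exact finite form of the theorem of~\cite{LLNW}.

\begin{theorem}\label{thm:finite}
For every $n\ge1$, the maximum of $\sum_{i=1}^n d_S(i)$ over all product-free sets $S\subset\F$ is
\[ \frac{n+1}{2}\quad\text{if $n$ is odd},\qquad\text{and}\qquad \frac n2+\frac{\lfloor |\A|^n/4\rfloor}{|\A|^n}\quad\text{if $n$ is even}.\]
\end{theorem}

For the remaining results, we assume that $|\A|\ge2$, as the one-letter case concerns the integers. It is shown in~\cite{IMS} that a product-free $S\subset\F$ with $d^*(S)=1/2$ lies in an odd-occurrence set. In view of the stability question in~\cite[Section~9]{IMS}, one might expect $d^*(S\setminus\Odd_\Gamma)$ to be small for some $\Gamma$ whenever $d^*(S)$ is close to $1/2$. This is not so.

\begin{proposition}\label{prop:unstable}
For every $\gamma>0$, there is a product-free set $S\subset\F$ such that $d^*(S)>1/2-\gamma$ and $d^*(S\setminus\Odd_\Gamma)>1/4-\gamma$ for every nonempty $\Gamma\subset\A$.
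\end{proposition}

Dense product-free sets are nonetheless governed by a parity, provided we discard some words according to how they begin and end. Call a set $L$ \emph{prefix-determined} if, almost surely, the prefixes of a uniformly random right-infinite word are eventually all in $L$ or eventually all outside $L$. Define \emph{suffix-determined} sets in the same way, using left-infinite words. A \emph{rectangle} is the intersection of a prefix-determined set and a suffix-determined set. We shall see that if $H$ is a rectangle, then $d_H(n)$ converges to a limit $d(H)$. A function $\chi\colon H\to\Z/2\Z$ is \emph{additive} if $\chi(xy)=\chi(x)+\chi(y)$ whenever $x,y,xy\in H$; note that $\chi^{-1}(1)$ is then product-free. Our main result is the following.

\begin{theorem}\label{thm:structure}
Let $S$ be a product-free subset of $\F$ or $\FG$ with $d^*(S)=1/2-\eps>2/5$. Then $\eps\ge0$, and there exist a rectangle $H$ and an additive function $\chi\colon H\to\Z/2\Z$ such that $\chi=1$ on $S\cap H$,
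\[ d(H)\ge1-4\eps\qquad\text{and}\qquad d^*(S\setminus H)\le2\eps.\]
If $\eps=0$, then $H$ contains every word, and so $S$ lies in an odd-occurrence set.
\end{theorem}

This contains the theorem of~\cite{LLNW} and the description of its extremal sets in~\cite{IMS}, and the proof uses neither. For $\FG$, the last sentence confirms~\cite[Conjecture~9.3]{IMS}. We shall show that in $\F$, the threshold $2/5$ is best possible and the loss in $d(H)$ has to be linear in $\eps$.

In the free group, the stability statement refuted by Proposition~\ref{prop:unstable} turns out to be true, and we can prove it in its optimal form.

\begin{theorem}\label{thm:group}
If $S\subset\FG$ is product-free and $d^*(S)=1/2-\eps>2/5$, then there is a nonempty $\Gamma\subset\A$ such that
\[ d^*(S\setminus\Odd_\Gamma)\le\frac{\left(1-\sqrt{1-4\eps}\right)^2}{16}.\]
The bound is attained for a dense set of $\eps\in[0,1/10)$, and the statement fails when $d^*(S)=2/5$.
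\end{theorem}

The bound is asymptotic to $\eps^2/4$ as $\eps\to0$, and is always less than $0.004$. At density $2/5$, by contrast, the error can be $1/5$.

We prove Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. Section~\ref{sec:boundary} develops the tools for the proof of Theorem~\ref{thm:structure}, which is given in Section~\ref{sec:structure}. The constructions in the free semigroup are in Section~\ref{sec:examples}, and Theorem~\ref{thm:group} is proved in Section~\ref{sec:group}. We close with some open problems in Section~\ref{sec:conc}.

\section{Proof of the finite bound}\label{sec:finite}
As in~\cite{LLNW}, we classify words by a shortest prefix in $S$. This leads to a question about renewal processes, and for even $n$ we need the following estimate.

\begin{proposition}\label{prop:renewal}
Let $\tau_1,\tau_2,\dots$ be independent, identically distributed positive integers, and let $N$ be odd. The probability that $\tau_1+\dots+\tau_{2k}=N$ for some $k$ is at most $1/2$.
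\end{proposition}
\begin{proof}
Let $p$ be the probability that $\tau_1$ is odd; we may assume that $0<p<1$. Generate the sequence by first sampling a list of odd values and a list of even values from the two conditional distributions, and then repeatedly taking the next odd value with probability $p$ and the next even value otherwise. Condition on the two lists. The numbers $(i,j)$ of odd and even values used so far perform a walk that visits $(i,j)$ with probability
\[ h(i,j)=\binom{i+j}{i}p^i(1-p)^j.\]
Let $P_1,\dots,P_m$ be the points with $i+j$ even at which the values used sum to $N$. Both coordinates of each $P_k$ are odd, and no two of these points are comparable. We may therefore order them so that, from each to the next, $i$ increases by at least $2$ and $j$ decreases by at least $2$.

Put $\lambda(i,j)=i(1-p)-jp$. The ratios
\[ \frac{h(i,j)}{h(i-1,j)}=\frac{(i+j)p}{i}\qquad\text{and}\qquad\frac{h(i,j)}{h(i,j-1)}=\frac{(i+j)(1-p)}{j}\]
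show that $h$ does not increase as we move right or down from a point with $\lambda\ge0$, or left or up from a point with $\lambda\le0$.

We claim that there are points $Q_k=Q_1+(k-1)(2,-2)$ with positive odd coordinates such that $h(P_k)\le h(Q_k)$ for $1\le k\le m$. If $\lambda(P_1)\ge0$, take $Q_1=P_1$, and if $\lambda(P_m)<0$, take $Q_m=P_m$. Otherwise, $\lambda(P_s)<0\le\lambda(P_{s+1})$ for some $s$. Travel from $P_s$ to $P_{s+1}-(2,-2)$ by steps $(2,0)$ and $(0,-2)$, and let $Q_s$ be the first point reached with $\lambda\ge-2$. It exists since $\lambda(2,-2)=2$, and $\lambda(Q_s)<0\le\lambda(Q_{s+1})$ since each step raises $\lambda$ by less than $2$. Now $P_k$ is weakly above and to the left of $Q_k$ for $k\le s$, and weakly below and to the right of $Q_k$ for $k>s$. The claim follows.

The points $Q_k$ lie on a line $i+j=\ell$ with $\ell$ even. Hence $\sum_k h(Q_k)$ is at most the probability that a binomial variable with parameters $\ell$ and $p$ is odd, which is $(1-(1-2p)^\ell)/2\le1/2$.
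\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $S\subset\F$ be product-free, and write $d(t)=d_S(t)$, with $d(t)=0$ for $t\le0$. Take a uniformly random word of length $n$, and let $\tau$ be the length of its shortest prefix in $S$, with $\tau=n+1$ if there is none. For $1\le t\le n$, consider the event that the prefix of length $t$ is in $S$, and the event that $\tau<t$ and the letters in positions $\tau+1,\dots,t$ form a word of $S$. These events are disjoint, and each implies that $\tau\le t$, so
\begin{equation}\label{eq:first}
d(t)+\E\, d(t-\tau)\le\Prob(\tau\le t).
\end{equation}

Let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$, and let $K(t)$ be the number of $k\ge1$ with $\tau_1+\dots+\tau_k\le t$. Let $e(t)$ be the probability that $K(t)$ is even when $t\ge0$, and set $e(t)=0$ for $t<0$. Conditioning on $\tau_1$ gives $e(t)+\E\,e(t-\tau)=1$ for $t\ge0$. Thus, multiplying~\eqref{eq:first} by $e(n-t)$ and summing over $t$, we get
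\begin{equation}\label{eq:dual}
\sum_{t=1}^n d(t)\le\E\sum_{t=0}^{n-\tau}e(t)=\sum_{t=0}^n(1-e(t))=\frac{n+1}2-\frac12\,\E\sum_{t=0}^n(-1)^{K(t)}.
\end{equation}

Condition on the unordered pairs $\{\tau_{2k-1},\tau_{2k}\}$. This divides the non-negative integers into consecutive blocks of lengths $\tau_{2k-1}+\tau_{2k}$, and the two orders of each pair are equally likely. On a block whose pair is $\{a,b\}$ with $a\le b$, the conditional mean of $(-1)^{K(t)}$ is $1$ at the first $a$ positions, $-1$ at the last $a$ positions, and $0$ in between. Its sum is therefore $0$ over a whole block, and at least $1$ over a nonempty proper initial segment of a block. So the last expectation in~\eqref{eq:dual} is at least $1-u$, where $u$ is the probability that $\tau_1+\dots+\tau_{2k}=n+1$ for some $k$. Hence
\[\sum_{t=1}^n d(t)\le\frac{n+u}2.\]
This is the required bound when $n$ is odd. When $n$ is even, $u\le1/2$ by Proposition~\ref{prop:renewal}, and the bound follows as the left-hand side is a multiple of $|\A|^{-n}$.

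For odd $n$, the words of odd length attain the bound. For $n=2m$, let $W$ consist of $\lfloor|\A|^m/2\rfloor$ words of length $m$, and let $S$ consist of $W$ and all the words of lengths $m+1,\dots,2m$ that are not in $WW$. Then $S$ is product-free, and its weight is $m+d_W(m)-d_W(m)^2$, which is the stated value.
\end{proof}

\section{Densities at infinity}\label{sec:boundary}
From now on, $|\A|\ge2$, and $G$ is either $\FG$, or $\F$ with the empty word adjoined. For $B\subset G$ and $x\in G$, we write $x^{-1}B=\{w:xw\in B\}$ and $Bx^{-1}=\{w:wx\in B\}$. We call $B$ \emph{thin} if $d_B(n)\to0$. Densities in subtrees play an important part in~\cite{ORS,IMS}; we shall work with their limits along infinite words.

Let $\Omega$ be the space of right-infinite words $\xi$, with the probability measure $\nu$ under which the prefix $\xi_n$ of length $n$ is uniform on its layer. Put $\beta=|\A|$ in the semigroup and $\beta=2|\A|-1$ in the group. For $x\in G$, the map $\xi\mapsto x\xi$ is injective and changes the measure of any set by a factor of at most $\beta^{|x|}$. The \emph{limit} of a prefix-determined set $L$ is the set of $\xi$ whose prefixes are eventually in $L$; we identify limits that differ by a null set.

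Fix intervals $I_j$ with $|I_j|\to\infty$, and a non-principal ultrafilter on the indices $j$. Taking limits along this ultrafilter, define
\[ \delta(B)=\lim_j\frac1{|I_j|}\sum_{n\in I_j}d_B(n)\qquad\text{and}\qquad r_B(\xi)=\lim_j\frac1{|I_j|}\sum_{n\in I_j}\one_B(\xi_n),\]
where the second is a weak limit in $L^2(\nu)$. Then $r_B$ is non-negative and finitely additive in $B$, with $r_G=1$ and $\int r_B\,d\nu=\delta(B)$. Relations between such functions are meant almost everywhere. For any given $B$, we may choose the intervals so that $\delta(B)=d^*(B)$.

Everything in this section has a mirror image for left-infinite words. We use $\nu$ for the measure on these too, and write $\ell_B$ for the mirror image of $r_B$.

\begin{proposition}\label{prop:rules}
Let $B\subset G$ and $x\in G$. Let $L$ be prefix-determined with limit $X$, and let $R$ be suffix-determined with limit $Y$. Then
\begin{enumerate}[\upshape(i)]
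\item $r_{x^{-1}B}(\xi)=r_B(x\xi)$,
\item $r_{B\cap L}=\one_X r_B$,
\item $r_R=\nu(Y)$, and $d_{L\cap R}(n)\to\nu(X)\nu(Y)$, and
\item the sets $R\mathbin{\triangle}x^{-1}R$ and $xR\setminus R$ are thin.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n>|x|$, we have $x\xi_n=(x\xi)_{n+k}$, where $k$ is independent of $n$ and $|k|\le|x|$. This gives (i), since composition with $\xi\mapsto x\xi$ is bounded on $L^2(\nu)$. Part (ii) follows from dominated convergence.

Suppose next that membership of long words in $L$ and $R$ depends only on their first and last $k$ letters, respectively. Then the sets in (iv) are finite. Also (iii) holds, since the letters of $\xi$ form an irreducible aperiodic Markov chain, so that the two ends of $\xi_n$ are asymptotically independent. In general, let $R_k$ be the set of words whose suffix of length $k$ is in $R$. Then
\begin{equation}\label{eq:approx}
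\sup_{n\ge k}d_{R\mathbin{\triangle}R_k}(n)\to0\quad\text{as }k\to\infty,
\end{equation}
and likewise for $L$. Multiplication by $x$ changes the length of a word by a bounded amount and its weight by a bounded factor, so (iii) and (iv) follow by approximation.
\end{proof}

For a measurable set $X\subset\Omega$ and $x\in G$, let $\pi_X(x)=\nu\{\zeta:x\zeta\in X\}$.

\begin{proposition}\label{prop:return}
For $0<t<1$, the set $\{x:\pi_X(x)>t\}$ is prefix-determined with limit $X$. Moreover, if $\nu(X)>0$ and $B\subset G$, then almost every $\xi$ with infinitely many prefixes in $B$ is of the form $w\zeta$ with $w\in B$ and $\zeta\in X$. In particular, this holds for almost every $\xi$ with $r_B(\xi)>0$.
\end{proposition}
\begin{proof}
Write $[w]$ for the set of infinite words with prefix $w$. For $n>k$, we have $\xi_n\zeta\in[\xi_{n-k}]$ for all $\zeta$ outside a set of measure at most $\beta^{-k}$. Hence
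\[\pi_X(\xi_n)\le\beta^{-k}+\beta^n\nu(X\cap[\xi_{n-k}])\le\beta^{-k}+\beta^k\,\frac{\nu(X\cap[\xi_{n-k}])}{\nu([\xi_{n-k}])}.\]
By martingale convergence, the last ratio tends to $0$ for almost every $\xi\notin X$. As $k$ is arbitrary, so does $\pi_X(\xi_n)$. Applying this to the complement of $X$ as well, we see that $\pi_X(\xi_n)\to\one_X(\xi)$ almost everywhere, which proves the first assertion.

Now, $\pi_{BX}(w)\ge\nu(X)$ for all $w\in B$, while $\pi_{BX}(\xi_n)\to0$ for almost every $\xi\notin BX$. So almost every $\xi\notin BX$ has only finitely many prefixes in $B$. Finally, by dominated convergence, $r_B$ vanishes on the set of $\xi$ with finitely many prefixes in $B$.
\end{proof}

This already yields a local version of the bound $1/2$.

\begin{proposition}\label{prop:half}
If $S\subset G$ is product-free and $R$ is suffix-determined, then $r_{S\cap R}\le d(R)/2$. Consequently, $d^*(S\cap H)\le d(H)/2$ for every rectangle $H$. If $S$ is disjoint from some odd-occurrence set, then both bounds may be halved.
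\end{proposition}
\begin{proof}
Let $f=r_{S\cap R}$. For $x\in S$, the sets $S\cap R$ and $x^{-1}(S\cap R)$ are disjoint, and lie in $R$ up to a thin set, so $f(\zeta)+f(x\zeta)\le d(R)$. If $X=\{f>d(R)/2\}$ had positive measure, then Proposition~\ref{prop:return} would give an $x\in S$ with $x\zeta\in X$ for a positive measure of $\zeta\in X$, a contradiction. The bound for rectangles follows from Proposition~\ref{prop:rules} by integration, since the intervals $I_j$ were arbitrary.

If $S$ avoids an odd-occurrence set $\Odd$, then the two disjoint sets above lie in $G\setminus\Odd$, which equals $y^{-1}\Odd$ for any $y\in\Odd$. Applying the first part to $\Odd$ gives $r_{R\setminus\Odd}(\zeta)=r_{\Odd\cap R}(y\zeta)\le d(R)/2$. So we may repeat the argument with $d(R)/2$ in place of $d(R)$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}
Let $S$ be as in Theorem~\ref{thm:structure}, and choose the intervals so that $\delta(S)=1/2-\eps$. Put
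\[ r=r_S,\qquad\rho=\esssup r,\qquad\theta=\frac{1-\rho}2\qquad\text{and}\qquad X=\{\xi:r(\xi)>\theta\}.\]
By Proposition~\ref{prop:half}, we have $2/5<1/2-\eps\le\rho\le1/2$. In particular, $\eps\ge0$ and $1/4\le\theta<3/10$.

Form a graph on $\Omega$ by joining $\xi$ to $x\xi$ for every $x\in S$. We delete a null set of vertices, closed under adding and removing finite prefixes, so that the following hold at every remaining point $\xi$. First, $\xi$ is not eventually periodic, so that $g\xi=g'\xi$ only if $g=g'$. Second, $B\mapsto r_B(\xi)$ is a finitely additive probability measure on the countable algebra generated by the sets $g^{-1}S$, and $r_{g^{-1}S}(\xi)=r(g\xi)$ for all $g\in G$. Third, the last assertion of Proposition~\ref{prop:return} holds at $\xi$ for every $B$ in this algebra and every set $\{r>t\}$ with $t<\rho$ rational.

The first step adapts the odd cycle argument behind the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}, with $r$ playing the role of the degree.

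\begin{proposition}\label{prop:bip}
The subgraph induced on $X$ is bipartite.
\end{proposition}
\begin{proof}
Call $r(\xi)$ the \emph{weight} of $\xi$, and call $\xi$ \emph{heavy} if $r(\xi)>2/5$. Any finitely many vertices in one component can be written as $g_1\zeta,\dots,g_m\zeta$ for some $\zeta$. Associate with $g_i\zeta$ the set $g_i^{-1}S$, whose measure under $B\mapsto r_B(\zeta)$ is the weight of $g_i\zeta$. Adjacent vertices receive disjoint sets, since $S$ is product-free. Also, if the intersection $B$ of some of these sets has positive measure, then for any $t<\rho$ we can write $\zeta=w\zeta'$ with $w\in B$ and $r(\zeta')>t$, and $\zeta'$ is a common neighbour of the corresponding vertices. Thus, within a component,
\begin{enumerate}[\upshape(a)]
\item a vertex of positive weight has a neighbour of weight exceeding any given $t<\rho$,
\item among three vertices of total weight greater than $1$, some two are non-adjacent and have a heavy common neighbour, and
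\item among finitely many vertices of total weight greater than $2$, some three have a heavy common neighbour.
\end{enumerate}

Suppose that there is an odd cycle of heavy vertices, and let $C$ be a shortest one. There are no heavy triangles by (b), so $C$ has at least five vertices. By (c), some heavy vertex $\zeta$ has three neighbours on $C$. As $C$ has no chords, $\zeta\notin C$. The three neighbours divide $C$ into arcs of length at least $2$, one of which has odd length. This arc and $\zeta$ form a shorter odd cycle of heavy vertices, which is impossible.

Now suppose that $C$ is an odd cycle in $X$. Its vertices have weight greater than $(1-\rho)/2$, so there is a $t\in(2/5,\rho)$ such that $r(\xi)+r(\xi')+t>1$ for all $\xi,\xi'\in C$. For each $\xi\in C$, choose a neighbour $\xi^+$ of weight greater than $t$. Let $\xi$ and $\eta$ be consecutive on $C$. Applying (b) to $\xi,\eta,\xi^+$, we find a heavy common neighbour $\zeta$ of $\eta$ and $\xi^+$. The total weight of $\eta,\zeta,\eta^+$ exceeds $1/4+4/5$, so by (b) again, $\zeta$ and $\eta^+$ have a heavy common neighbour. Hence $\xi^+$ and $\eta^+$ are joined by a walk of length $3$ on heavy vertices. Going around $C$, we obtain a closed walk of odd length on heavy vertices, a contradiction.
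\end{proof}

Fix a proper colouring $c\colon X\to\Z/2\Z$; we shall not need it to be measurable. We now define the rectangle $H=L\cap R$ by setting
\begin{gather*}
L=\{x:\pi_X(x)>9/10\},\qquad T=S\cap L,\qquad Y=\{\eta:\ell_T(\eta)>0\},\\
R=\bigl\{x:\nu\{\eta:\eta x\in Y\}>9/10\bigr\}.
\end{gather*}
By Proposition~\ref{prop:return} and its mirror image, $L$ and $R$ have limits $X$ and $Y$. Write $p=\nu(X)$ and $q=\nu(Y)$, so that $d(H)=pq$.

\begin{proposition}\label{prop:large}
We have $\delta(T\setminus R)=0$ and $pq\ge1-4\eps$. In particular, $p,q>3/5$.
\end{proposition}
\begin{proof}
The first assertion holds since $\ell_{T\setminus R}=(1-\one_Y)\ell_T=0$. Next, write $\rho=1/2-a$, so that $0\le a\le\eps$. From $1/2-\eps\le p\rho+(1-p)\theta$, we get $1-p\le(\eps-a)/(\rho-\theta)$. Therefore
\[\delta(S\setminus L)\le\theta(1-p)\le\frac{(1+2a)(\eps-a)}{1-6a}\le\eps,\]
where the last inequality rearranges to $8a\eps\le a+2a^2$ and holds because $\eps<1/10$. Now Proposition~\ref{prop:half} gives $1/2-2\eps\le\delta(T)=\delta(S\cap H)\le pq/2$.
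\end{proof}

The next step shows that the effect of a word of $H$ on the colour does not depend on the infinite word to which it is attached.

\begin{proposition}\label{prop:const}
For each $x\in H$, there is a unique $\chi(x)\in\Z/2\Z$ such that $c(x\xi)=c(\xi)+\chi(x)$ for almost every $\xi$ with $\xi,x\xi\in X$.
\end{proposition}
\begin{proof}
The set of such $\xi$ has measure at least $p-1/10>0$, which gives uniqueness. For existence, we construct a walk from $\xi$ to $x\xi$ that stays in $X$ for nearly all of these $\xi$.

Fix $\gamma\in(0,1)$, and let $L_\gamma=\{g:\pi_X(g)>1-\gamma\}$. This set has the same limit as $L$, so it differs from $L$ by a thin set. As $X$ is an upper level set of $r$, we have
\[\int\ell_T\,d\nu=\delta(T)=\int_X r\,d\nu\ge p\,\delta(S)>p/3,\]
so the set $Y_1=\{\ell_T>p/3\}$ has positive measure.

Since $x\in R$ and $q>1/10$, a positive measure of left-infinite words $\eta$ satisfy $\eta,\eta x\in Y$. Choose one outside the countably many null sets excluded by the statements below, and put $\omega=\eta x$. Then $m(B)=\ell_B(\omega)$ is a finitely additive probability measure on the countable algebra generated by $L$, $L_\gamma$ and the sets $Tg$ with $g\in G$. By the mirror image of Proposition~\ref{prop:rules}, we have $m(L)=p$ and $m(Tg\setminus L)=0$ for all $g$, and
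\[ m(Tg)=\ell_T(\eta')\quad\text{whenever }\omega=\eta'g.\]
In particular, $m(T)>0$ and $m(Tx)>0$.

Call a word $g$ \emph{good} if $g\in L_\gamma$ and $m(Tg)>p/3$. Every set $B$ in the algebra with $m(B\cap L)>0$ contains a good word. Indeed, $m(B\cap L_\gamma)>0$, so the mirror image of Proposition~\ref{prop:return} gives $\omega=\eta'g$ with $g\in B\cap L_\gamma$ and $\eta'\in Y_1$.

Choose good words $g_1\in T$, $g_2\in Tx$ and $g_3\in Tg_2$. The sets $Tg_1$, $Tg_2$ and $Tg_3$ each have measure greater than $p/3$ inside $L$, and the last two are disjoint as $T$ is product-free. Hence $m(Tg_1\cap Tg_i)>0$ for some $i\in\{2,3\}$; choose a good word $g_4\in Tg_1\cap Tg_i$. According as $i=2$ or $i=3$, the sequence
\[\xi,\ g_1\xi,\ g_4\xi,\ g_2\xi,\ x\xi\qquad\text{or}\qquad\xi,\ g_1\xi,\ g_4\xi,\ g_3\xi,\ g_2\xi,\ x\xi\]
is a walk in our graph. Its inner vertices lie in $X$ for all $\xi$ outside a set of measure at most $4\gamma$. Outside this set, $c(x\xi)-c(\xi)\equiv i\pmod 2$ whenever $\xi,x\xi\in X$. The result follows on letting $\gamma\to0$ along a sequence for which $i$ is constant.
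\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $x\in S\cap H$, then $\xi$ and $x\xi$ are adjacent, so $\chi(x)=1$. If $x,y,xy\in H$, then the set of $\xi$ with $\xi,y\xi,xy\xi\in X$ has measure at least $p-2/10>0$. For almost every such $\xi$, we have
\[\chi(xy)=c(xy\xi)-c(\xi)=\bigl(c(xy\xi)-c(y\xi)\bigr)+\bigl(c(y\xi)-c(\xi)\bigr)=\chi(x)+\chi(y),\]
so $\chi$ is additive. Proposition~\ref{prop:large} gives $d(H)\ge1-4\eps$. The complement of $H$ is the disjoint union of the rectangles $G\setminus L$ and $L\setminus R$, so $d^*(S\setminus H)\le2\eps$ by Proposition~\ref{prop:half}. Finally, if $\eps=0$, then $p=q=1$, and so $L=R=G$ by definition.
\end{proof}

\section{Constructions in the free semigroup}\label{sec:examples}
Our counterexample to stability counts occurrences of a long word rather than of a letter, in the manner of the counting quasimorphisms of Brooks~\cite{Brooks}.

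\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
Fix distinct letters $a,b\in\A$ and an integer $k\ge2$. Let $\kappa(x)\in\Z/2\Z$ be the parity of the number of occurrences of $a^kb^k$ as a consecutive subword of $x$. Say that $x$ \emph{begins cleanly} if it has no prefix $a^jb^k$ with $0\le j<k$, and \emph{ends cleanly} if it has no suffix $a^kb^j$ with $0\le j<k$. Call $x$ \emph{clean} if it does both. At most a proportion $4|\A|^{-k}$ of each layer is not clean. Let $S_k$ be the set of clean words with $\kappa=1$.

If an occurrence of $a^kb^k$ in $xy$ meets both $x$ and $y$, then $x$ does not end cleanly or $y$ does not begin cleanly. So $\kappa(xy)=\kappa(x)+\kappa(y)$ for clean $x$ and $y$, and $S_k$ is product-free.

Consider the words $b\,a^kb^k\,a$ and $b\,a^{k-1}bab^{k-1}\,a$, which contain each letter equally often. Both begin and end with $ba$, which does not occur in $a^kb^k$, so substituting one for the other inside any word changes $\kappa$. Cut a word of length $n$ into blocks of length $2k+2$, ignoring any remainder, and make this substitution in the first block where it is possible. This defines an involution on all but a proportion $o(1)$ of the layer. It changes $\kappa$ and preserves every $\Odd_\Gamma$. Hence
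\[ d^*(S_k)\ge\frac12-4|\A|^{-k}\qquad\text{and}\qquad d^*(S_k\setminus\Odd_\Gamma)\ge\frac14-4|\A|^{-k}\]
for every $\Gamma$, and it remains to take $k$ large.
\end{proof}

We next justify the two claims of optimality made after Theorem~\ref{thm:structure}. We use the following consequence of the definition of a rectangle $H$. Given a fixed number of independent uniform words of length $n$, the probability that they all lie in $H$ while some product of distinct ones does not tends to $0$.

First, the words of length congruent to $\pm1$ modulo $5$ form a product-free set $S$ of density $2/5$. If $H$ is any rectangle of positive density and $n\equiv1\pmod5$ is large, then there are words $x_1,\dots,x_4\in H$ of length $n$ all of whose ordered products lie in $H$. An additive function equal to $1$ on $S\cap H$ would vanish at $x_1x_2x_3x_4\in S\cap H$. So no such function exists.

Second, let $k$ be large, and suppose that an additive function $\chi$ on a rectangle $H$ with $d(H)>1-|\A|^{-k}$ equals $1$ on $S_k\cap H$. By Proposition~\ref{prop:rules}(iii), we can find long words $x,x',y,y',s\in H$, with all products of distinct ones in $H$, such that $x$ ends in $a^k$, $y$ begins with $b^k$, the other eight ends are clean, and $s\in S_k$. For each $w\in\{xy,xy',x'y,x'y'\}$, one of $w$ and $ws$ is in $S_k$, so $\chi(w)=\kappa(w)$. The sum of $\chi$ over these four words is $0$ by additivity. But the sum of $\kappa$ is $1$, since only $xy$ has an occurrence of $a^kb^k$ across the junction, and it has exactly one. This contradiction shows that $d(H)\le1-|\A|^{-k}$ for the set $S_k$, for which $\eps\le4|\A|^{-k}$.

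\section{Proof of stability in the free group}\label{sec:group}
Now let $G=\FG$, and keep the notation of Section~\ref{sec:structure}. Inversion preserves the layers and exchanges prefixes with suffixes. The reason that the group behaves differently from the semigroup is the following.

\begin{proposition}\label{prop:extend}
The function $\chi$ extends to a homomorphism $\FG\to\Z/2\Z$.
\end{proposition}
\begin{proof}
We begin with two observations. First, for $x\in H$, let $U_x=\{u:u,u^{-1},ux\in H\}$. The set $W=X\cap Y^{-1}$ has measure at least $p+q-1>1/5$. Up to a thin set, $U_x$ is a rectangle with limits $W$ and $\{\eta\in W^{-1}:\eta x\in Y\}$, and the latter has measure greater than $1/10$. So $d_{U_x}(n)$ has a positive limit.

Second, fix $g\in\FG$, and let $u$ and $v$ be independent uniform words of length $n$. We claim that with probability tending to $1$, we have $ugv^{-1}\in L$ exactly when $u\in L$, and $ugv^{-1}\in R$ exactly when $v^{-1}\in R$. This is clear if $L$ and $R$ depend on boundedly many letters at the appropriate end. Next, the law of $ug$ is at most a constant times the sum of the uniform laws on the layers within $|g|$ of $n$. Also, the product of independent uniform elements of two layers is uniform conditionally on its length, by the symmetry of the Cayley tree, and here this length tends to infinity in probability. Hence $\limsup_n\Prob(ugv^{-1}\in B)\le C_g\limsup_n d_B(n)$ for every set $B$, with $C_g$ depending only on $g$ and $\A$. The claim now follows from~\eqref{eq:approx}.

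Let $k$ be large, and list the words of $H$ of length at most $k$ as $x_1,\dots,x_m$, where $m\ge3$. By the two observations, we may choose $u_i\in U_{x_i}$ so that $u_igu_j^{-1}\in H$ whenever $i\ne j$ and $|g|\le k$. Define
\[\psi_{ij}(g)=\chi(u_igu_j^{-1})+\chi(u_iu_j^{-1}).\]
For distinct $i,j,l$, additivity gives $\psi_{ij}(g)+\psi_{jl}(h)=\psi_{il}(gh)$ whenever $g$, $h$ and $gh$ have length at most $k$. Taking $g$ or $h$ to be the identity shows that all the $\psi_{ij}$ are the same function $\psi$. It follows that $\psi$ agrees with a homomorphism on the words of length at most $k$. Moreover, for $j\ne i$,
\[\psi(x_i)=\chi(u_ix_i)+\chi(u_j^{-1})+\chi(u_i)+\chi(u_j^{-1})=\chi(x_i).\]
There are only finitely many homomorphisms $\FG\to\Z/2\Z$, so one of them serves for arbitrarily large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Proposition~\ref{prop:extend}, there is an odd-occurrence set $\Odd$ containing $S\cap H$. Put $S_1=S\cap\Odd$ and $S_0=S\setminus\Odd$. Let $Z$ be the set of $\xi\in\Omega$ with infinitely many prefixes in $S_0\cup S_0^{-1}$, let $z=\nu(Z)$, and let $M$ be a prefix-determined set with limit $Z$. Almost every $\xi$ has only finitely many prefixes in $(S_0\cup S_0^{-1})\setminus M$, so this set is thin. Thus $S_0$ lies in the rectangle $M\cap M^{-1}$ up to a thin set, and Proposition~\ref{prop:half} gives
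\begin{equation}\label{eq:even}
d^*(S_0)\le z^2/4.
\end{equation}
It therefore suffices to show that $z<1/3$ and $z(1-z)\le\eps$.

Let $Q$ be suffix-determined, and put $f=r_{S_1\cap Q}$. For $x\in S_0$, the sets $S_1\cap Q$ and $x^{-1}(S_1\cap Q)$ are disjoint, and lie in $\Odd\cap Q$ up to a thin set. Applying Proposition~\ref{prop:half} to $\Odd$, we get $f(\zeta)+f(x\zeta)\le d(Q)/2$. The same then holds with $x^{-1}$ in place of $x$. Applying Proposition~\ref{prop:return} to $S_0\cup S_0^{-1}$ and the sets on which $f$ is close to its essential supremum, we deduce that
\begin{equation}\label{eq:onZ}
f\le d(Q)/2-\esssup f\quad\text{almost everywhere on }Z.
\end{equation}

First take $Q=\FG$. As $T\cap R\subset S_1$ and $\delta(T\setminus R)=0$, we have $f=r$ on $X$, so $\esssup f=\rho$. By~\eqref{eq:onZ}, $f\le1/2-\rho<\theta$ on $Z$. Hence $Z\cap X$ is null, and $z\le1-p<2/5$. Using~\eqref{eq:even} and $\rho\le1/2$, we obtain
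\[\frac25<\delta(S)\le(1-z)\rho+z\left(\frac12-\rho\right)+\frac{z^2}4\le\frac{1-z}2+\frac{z^2}4,\]
which forces $z<1/3$.

Now write $P=\FG\setminus M$ and take $Q=P^{-1}$, so that $d(Q)=1-z$. Write $\esssup f=(1-z)/2-\alpha$, where $\alpha\ge0$. Since $S_0\cap Q$ is thin, \eqref{eq:onZ} and the definition of $\alpha$ give
\[\delta(S\cap M\cap P^{-1})\le z\alpha\qquad\text{and}\qquad\delta(S\cap P\cap P^{-1})\le(1-z)\left(\frac{1-z}2-\alpha\right).\]
The same argument applies to the product-free set $S^{-1}$, with the same $\Odd$, $Z$ and $M$. Inverting, we find an $\alpha'\ge0$ such that
\[\delta(S\cap P\cap M^{-1})\le z\alpha'\qquad\text{and}\qquad\delta(S\cap P\cap P^{-1})\le(1-z)\left(\frac{1-z}2-\alpha'\right).\]
Finally, $\delta(S\cap M\cap M^{-1})\le z^2/2$ by Proposition~\ref{prop:half}. Summing over the four rectangles and using $2z\le1-z$, we conclude that
\[\frac12-\eps\le\frac{z^2+(1-z)^2}2+z(\alpha+\alpha')-(1-z)\max(\alpha,\alpha')\le\frac12-z(1-z).\]
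Thus $z\le(1-\sqrt{1-4\eps})/2$, and the required bound follows from~\eqref{eq:even}.

It remains to give the examples. If $\varphi$ is a homomorphism from $\FG$ onto a finite group, then on average over long intervals of layers, the value of $\varphi$ is asymptotically uniform and independent of the first and last $k$ letters. Indeed, $\varphi(\xi_n)$ and the last $k$ letters of $\xi_n$ together form an irreducible, doubly stochastic Markov chain.

Choose a proportion $z<1/2$ of the $k$th layer with $z(1-z)<1/10$, and let $M$ be the set of words having one of the chosen words as a prefix. Take distinct odd-occurrence sets $\Odd$ and $\Odd'$, and let $S$ consist of the words of length greater than $2k$ in the union of the two \emph{parts}
\[\Odd\setminus(M\cup M^{-1})\qquad\text{and}\qquad\Odd'\cap M\cap M^{-1}.\]
Either end of a word of $S$ determines its part. Suppose that $x,y,xy\in S$, and write $x=uv$, $y=v^{-1}w$ and $xy=uw$ without cancellation. At least two of $u$, $v$ and $w$ have length at least $k$, so $x$, $y$ and $xy$ belong to the same part, which is impossible. Hence $S$ is product-free. We have $d^*(S)=1/2-z(1-z)$ and $d^*(S\setminus\Odd)=z^2/4$, while every other odd-occurrence set misses a subset of $S$ of density at least $(1-z)^2/4$. So the bound is attained for $\eps=z(1-z)$, and these values are dense in $[0,1/10)$.

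Lastly, let $\varphi\colon\FG\to\Z/5\Z$ send every letter of $\A$ to $1$. The set $S=\varphi^{-1}(\{1,4\})$ is product-free, with $d^*(S)=2/5$ and $d^*(S\setminus\Odd_\Gamma)=1/5$ for every nonempty $\Gamma$.
\end{proof}

\section{Conclusion}\label{sec:conc}
The bounds in Theorems~\ref{thm:finite} and~\ref{thm:group} are exact. For the free semigroup, Theorem~\ref{thm:structure} has the right threshold and the right order of magnitude in $\eps$, but we have not determined the best constant, and we do not expect it to be $4$.

\begin{problem}
For each $\eps<1/10$, find the largest density of a rectangle that can be guaranteed in Theorem~\ref{thm:structure} for subsets of $\F$.
\end{problem}

The proof of Theorem~\ref{thm:finite} uses the fact that the letters following a prefix are independent of it, and the even case of the construction relies on the absence of cancellation. Neither is available in the group.

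\begin{problem}
Determine the maximum of $\sum_{i=1}^n d_S(i)$ over product-free sets $S\subset\FG$.
\end{problem}

Finally, it would be interesting to know whether the $k$-product-free sets studied in~\cite{ORS,IMS} are likewise stable in the free group, and down to what density.

\end{document}
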